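\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{From 2-valued formal groups to formal ternary laws: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the comparison theorem of Coulette, D\'eglise, Fasel and Hornbostel
from the theorem on symmetric functions, and find its exact range of validity.
\end{abstract}

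\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In an oriented cohomology theory, a formal group law (FGL) gives the first
Chern class of a product of line bundles. Two symplectic analogues are known.
The older one is the \emph{2-valued formal group} of Buchstaber and Novikov
\cite{BN71}, studied by Buchstaber in \cite{Bu75,Bu76,Bu78}; see \cite{BK26}
for a recent account. It describes a product of two symplectic bundles of
rank $2$, and it is obtained from an FGL by the ``modulus square''
construction, denoted here by $N$.

The other one goes back to Walter and was developed by D\'eglise and Fasel
\cite{DF21}. A \emph{formal ternary law} (FTL) records the Borel classes
\cite{PW10} of a product of three such bundles. Its coefficients lie in an
algebra over $\ZZ[\epsilon]/(\epsilon^2-1)$. Oriented theories have
$\epsilon=-1$, which is our case; the $\eta$-periodic theory has recently been
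treated by Huang \cite{Hu26}.

Coulette, D\'eglise, Fasel and Hornbostel connect the two notions in
\cite[Theorem 2]{CDFH}.\footnote{All references to \cite{CDFH} are to the
arXiv version of December 2021.} To a 2-valued formal group
$F_t=1+F_1t+F_2t^2$ they attach the series
\[
C(F)_t(x,y,z)=F_t(F_t(x,y),z).
\]
Their theorem says that $C$ is a functor from laws of type I to FTL, that it
can be interpreted through characteristic classes, and that $C\circ N$ takes
the FGL of Chow groups to the FTL of Chow--Witt groups with $\epsilon=-1$.

\subsection{Main results}
We give a short proof of this theorem. Its hypothesis needs some care. In
\cite[\S2.3]{CDFH}, \emph{type I} is defined by $\gamma=-2$, where $\gamma$ is
the coefficient of $xy$ in $F_2$. The property used in \cite[\S4]{CDFH} is
$F_2(x,x)=0$, and it is not derived there from the definition. We call a law
with this property \emph{involutive}, borrowing a word from \cite{BVG22}.

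\begin{thmi}\label{thm:main}
Let $R$ be any commutative ring, with $\epsilon$ acting as $-1$.
\begin{enumerate}
\item For a 2-valued formal group $F$ over $R$, the series $C(F)$ is an FTL if
and only if $F_2(x,x)^2=0$. On such laws, and in particular on involutive
ones, $C$ is a functor which is the identity on morphisms.
\item Involutive laws are of type I. The converse holds over $R$ if and only
if $2$ is not a zero divisor in $R$.
\item $N$ is a functor from FGL over $R$ to involutive laws. The composite
$C\circ N$ takes the additive FGL, which is that of Chow groups, to the FTL of
Chow--Witt groups with $\epsilon=-1$.
\item $C$ expresses the characteristic classes of a triple tensor product by
those of a double one, in the sense of Section \ref{sec:classes}. For an
oriented motivic ring spectrum with FGL $G$, the Borel classes of a triple
product of symplectic bundles of rank $2$ are given by $C(N(G))$.
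\end{enumerate}
\end{thmi}

Thus the comparison theorem holds over every ring when type I has the meaning
used in its original proof. With the meaning $\gamma=-2$, it holds whenever
$2$ is not a zero divisor. \emph{With this second meaning it is false over
$\FF_2$}: the law $1+(x+y+xy)^2t^2$ has $\gamma=-2$, but its image under $C$
is not an FTL (Example \ref{ex:torsion}). Part (1) gives the largest possible
domain for $C$.

The constructions $N$ and $C$ are those of \cite{BN71} and \cite{CDFH}. The
proof is shortened in two places. First, we regard a 2-valued group as an
ordinary product on divisors, as Strickland does for formal groups
\cite[Proposition 3.2]{St99}. The calculations with nested substitutions in
\cite[\S4]{CDFH} then reduce to the fact that a triple product in a
commutative semigroup needs no brackets and no ordering. Second, $N$ comes from
one observation: an FGL $G(x,x')$ can replace $x+x'$ as a generator of the
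symmetric power series. This gives $N$ on objects and on morphisms at once.
It removes the induction in \cite[\S2.3]{CDFH} that expresses $x+\bar x$
through $x\bar x$, as well as the appeal there to \cite[Lemma 2.21]{BN71}.

Part (2) serves only to reconcile the two meanings of type I. Over integral
$\mathbb Q$-algebras its positive half follows from Buchstaber's classification
\cite[Theorem 6.4]{Bu75} (see also \cite{Ko26}), and he studies integral laws
by homological methods in \cite{Bu76}. We claim no priority for that half.
Our argument borrows his idea of expanding associativity at the neutral
element, but needs no classification.

\subsection{Plan of the paper}
Section \ref{sec:two} introduces divisors, constructs $N$ and proves part (2).
Section \ref{sec:ftl} recalls the axioms of an FTL and the Chow--Witt law.
Parts (1) and (3) are completed in Section \ref{sec:comparison}, and part (4)
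is the subject of Section \ref{sec:classes}. No lemma of \cite{CDFH} is used.

\section{Multi-valued series and 2-valued formal groups}\label{sec:two}

\subsection{Multi-valued series}
Fix a commutative ring $R$. The letter $A$ stands for a ring
$R[[x_1,\dots,x_m]]$, and $\mm_A$ for its ideal $(x_1,\dots,x_m)$. A
\emph{substitution} $A\to B$ replaces the variables by elements of $\mm_B$.

The theorem on symmetric functions says that, over any commutative ring, a
symmetric power series is a unique power series in the elementary symmetric
polynomials. (Apply the polynomial case to each homogeneous component.) It can
be applied successively to several blocks of variables.

A \emph{divisor of degree $n$} over $A$ is an expression
$1+a_1t+\dots+a_nt^n$ with $a_i\in\mm_A$. The degree is part of the data, even
if $a_n=0$. Divisors form a commutative monoid $\Div(A)$ under multiplication
of polynomials, which we write \emph{additively}. We put $[a]=1+at$, of
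degree $1$. A divisor of degree $n$ over $R[[x_1,\dots,x_d]]$ is what
\cite{CDFH} calls a composable $(n,d)$-series.

A $d$-ary \emph{operation} is a family of maps $\Div(A)^d\to\Div(A)$ that are
additive in each argument and commute with substitutions.

\begin{lm}\label{lm:op}
Every divisor $F$ over $R[[x_1,\dots,x_d]]$ is the value at
$([x_1],\dots,[x_d])$ of a unique $d$-ary operation.
\end{lm}

\begin{proof}
On arguments $D_j=\sum_i[a_{j,i}]$ the value has to be
\[
\sum_{i_1,\dots,i_d}F(a_{1,i_1},\dots,a_{d,i_d}).
\]
Let the $a_{j,i}$ be independent variables. This divisor is symmetric in each
block $(a_{j,i})_i$, so its coefficients are unique power series in the
coefficients of the $D_j$. These series define maps on all divisors, compatible
with substitutions. For additivity and uniqueness it is enough to consider
divisors whose coefficients are independent variables. Replacing these by
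elementary symmetric polynomials is injective, and brings us back to the
displayed formula, for which both properties are clear.
\end{proof}

Evaluating this operation on divisors is, by construction, the substitution of
multi-valued series of \cite[\S2.1]{CDFH}. Composites of operations are
operations, so an identity between them holds on all divisors once it holds on
$[x_1],\dots,[x_d]$.

A series $\Theta\in xR[[x]]$ gives a unary operation with
$\Theta_*[a]=[\Theta(a)]$. It is a \emph{morphism} $F\to F'$ of $(n,d)$-series
if
\[
\Theta_*F(x_1,\dots,x_d)=F'(\Theta(x_1),\dots,\Theta(x_d)).
\]

\subsection{Two-valued formal groups}
Given a $(2,2)$-series $F=1+F_1t+F_2t^2$, write $*$ for its operation, so that
$[x]*[y]=F(x,y)$.

\begin{df}\label{df:two}
$F$ is a \emph{2-valued formal group} if
\[
[x]*[0]=2[x],\qquad [x]*[y]=[y]*[x],\qquad ([x]*[y])*[z]=[x]*([y]*[z]).
\]
\end{df}

By Lemma \ref{lm:op}, the product $*$ is then commutative and associative on
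all divisors, $D*[0]=2D$, and $\Theta$ is a morphism exactly when $\Theta_*$
preserves products. The first two axioms give
\begin{equation}\label{eq:low}
F_1=2x+2y+xy(\cdots),\qquad F_2=x^2+y^2+xy(\gamma+\cdots),
\end{equation}
with $\gamma\in R$. Hence $F_2(x,x)=(\gamma+2)x^2+O(x^3)$, and involutive laws
are of type I.

\begin{prop}\label{prop:type}
If $2$ is not a zero divisor in $R$, every law of type I is involutive.
\end{prop}

\begin{proof}
Put $P=F_2$ and let $P_x$ be its derivative in the first variable. By
\eqref{eq:low},
\[
x^2-xF_1(x,z)+P(x,z)\equiv-z\beta(x)\pmod{z^2},\qquad \beta(x)=4x+O(x^2).
\]
Define $T$ by $T(v+w,vw,y)=P(v,y)P(w,y)$. The coefficient of $t^4$ in the
identity $([x]*[y])*[z]=([x]*[z])*[y]$ is
\[
T\big(F_1(x,y),P(x,y),z\big)=T\big(F_1(x,z),P(x,z),y\big).
\]
We read this modulo the ideal $(P(x,y),z^2)$. The left side vanishes, because
$T(v,0,z)=z^2P(v,z)$. For the right side write
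$P(v,y)=P(x,y)+(v-x)h(v)$, where $h\in R[[x,y]][[v]]$ and $h(x)=P_x(x,y)$.
Up to $P(x,y)$ times a series symmetric in $v,w$, the product $P(v,y)P(w,y)$
equals
\[
\big(x^2-x(v+w)+vw\big)\cdot h(v)h(w).
\]
Substitute $F_1(x,z)$ for $v+w$ and $P(x,z)$ for $vw$. The first factor becomes
$-z\beta(x)$ modulo $z^2$. The second becomes $P_x(x,y)^2$ modulo $z$, since
$[x]*[0]=[x]+[x]$. The coefficient of $z$ therefore gives
\[
\beta(x)P_x(x,y)^2=P(x,y)V(x,y)\quad\text{for some }V\in R[[x,y]].
\]

Setting $x=0$, and then $y=0$, we find $V(0,y)=0$ and $V(x,0)=4\beta(x)$. So
$V(x,x)=16x+O(x^2)$. The series $\delta(x)=P(x,x)$ has derivative $2P_x(x,x)$,
whence
\[
\beta(x)\delta'(x)^2=4\delta(x)V(x,x).
\]
Suppose that $\delta=cx^n+\cdots$ with $c\neq0$. Then $n\geq3$, as
$\gamma=-2$. The left side is divisible by $x^{2n-1}$, hence by $x^{n+2}$,
while the right side is $64c\,x^{n+1}+\cdots$. Thus $64c=0$, a contradiction.
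\end{proof}

\subsection{The functor $N$}
Let $G$ be a commutative FGL over $R$. It makes $\mm_A$ an abelian group, with
sum $\oplus$, difference $\ominus$ and inverse $\bar x=-x+O(x^2)$. Put
\[
u(x)=-x\bar x,\qquad \cl a=[u(a)].
\]
Then $\cl{\bar a}=\cl a$. Since $u(x)=x^2+O(x^3)$, the substitution
$x_i\mapsto u(x_i)$ is injective, as one sees on terms of lowest degree.

\begin{lm}\label{lm:descent}
If $f(x_1,x_1',\dots,x_d,x_d')$ is a power series symmetric in each pair
$(x_i,x_i')$, then $f(x_1,\bar x_1,\dots,x_d,\bar x_d)$ is a unique power
series in $u(x_1),\dots,u(x_d)$.
\end{lm}

\begin{proof}
With $e_1=x+x'$ and $e_2=xx'$, symmetry and $G(x,0)=x$ give
$G(x,x')\in e_1+e_2R[[e_1,e_2]]$. So $(e_1,e_2)\mapsto(G,-e_2)$ is an
invertible change of variables, and $f$ is a power series in the $G(x_i,x_i')$
and the $-x_ix_i'$. For $x_i'=\bar x_i$ these become $0$ and $u(x_i)$.
Uniqueness is the injectivity noted above.
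\end{proof}

\begin{prop}\label{prop:N}
There is a unique $(2,2)$-series $N(G)$ whose operation satisfies
\begin{equation}\label{eq:N}
\cl x*\cl y=\cl{x\oplus y}+\cl{x\ominus y}.
\end{equation}
It is an involutive 2-valued formal group, and $N$ is a functor.
\end{prop}

\begin{proof}
The divisor
\[
[-(x\oplus y)(x'\oplus y')]+[-(x\oplus y')(x'\oplus y)]
\]
is symmetric in $(x,x')$ and in $(y,y')$. For $x'=\bar x$ and $y'=\bar y$ it is
the right side of \eqref{eq:N}. Lemma \ref{lm:descent}, applied to its
coefficients, gives existence and uniqueness.

By injectivity, the remaining assertions may be checked on $\cl x$, $\cl y$,
$\cl z$. Formula \eqref{eq:N} is symmetric in $x,y$. It gives
$\cl x*[0]=2\cl x$, and also $\cl x*\cl x=\cl{x\oplus x}+[0]$, so that
$N(G)_2(x,x)=0$. With either bracketing,
\begin{equation}\label{eq:triple}
\cl x*\cl y*\cl z=\cl{x\oplus y\oplus z}+\cl{x\oplus y\ominus z}
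+\cl{x\ominus y\oplus z}+\cl{x\ominus y\ominus z}.
\end{equation}

Let $\Theta:G\to H$ be a morphism of FGL. Lemma \ref{lm:descent} for
$-\Theta(x)\Theta(x')$ gives a unique $\theta\in xR[[x]]$ with
\[
\theta(u_G(x))=-\Theta(x)\Theta(\bar x)=u_H(\Theta(x)),
\quad\text{that is,}\quad \theta_*\cl x_G=\cl{\Theta(x)}_H.
\]
As $\Theta$ preserves $\oplus$ and $\ominus$, applying $\theta_*$ to
\eqref{eq:N} shows that $\theta$ is a morphism $N(G)\to N(H)$. By uniqueness,
$N(\Theta)=\theta$ respects identities and composition.
\end{proof}

On objects and on morphisms this is the functor $N$ of \cite[\S2.3]{CDFH}.

\begin{ex}\label{ex:torsion}
For the additive FGL, $u(x)=x^2$ and $N(G)=1+2(x+y)t+(x-y)^2t^2$. Now let
$c\in R$ satisfy $2c=0$, and consider
\[
F=1+2(x+y)t+\big((x-y)^2+cx^2y^2\big)t^2.
\]
This is a 2-valued formal group. It suffices to check it over $\ZZ[c]/(2c)$,
which embeds in $\ZZ\times\FF_2[a]$ by $c\mapsto(0,a^2)$. Over $\ZZ$ we get the
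law just computed. Over $\FF_2[a]$ we get $2[x+y+axy]$, for which the axioms
follow from those of the FGL $x+y+axy$.

Here $\gamma=-2$ and $F_2(x,x)=cx^4$. Together with Proposition
\ref{prop:type}, this proves Theorem \ref{thm:main}(2). For $R=\FF_2$ and $c=1$
we obtain the law quoted in the introduction. It has $F_2(x,x)^2=x^8$, so
$C(F)$ is not an FTL by Proposition \ref{prop:C} below.
\end{ex}

\section{Formal ternary laws}\label{sec:ftl}

\subsection{Definition}
When $\epsilon=-1$, the $\epsilon$-linearity axiom of \cite[\S3.1]{CDFH} is
empty, and the other axioms read as follows.

\begin{df}
An FTL over $R$ with $\epsilon=-1$ is a $(4,3)$-series
$\Phi=1+\Phi_1t+\dots+\Phi_4t^4$ such that:
\begin{enumerate}
\item[(a)] $\Phi(x,0,0)=4[x]$ (neutral element);
\item[(b)] $\Phi$ is symmetric in $x,y,z$;
\item[(c)] $\Phi(\Phi(x,y,z),v,w)=\Phi(x,\Phi(y,z,v),w)$ (associativity);
\item[(d)] $\Phi_4(x,x,0)=0$ (weak neutral element).
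\end{enumerate}
Morphisms are those of $(4,3)$-series.
\end{df}

\subsection{The Chow--Witt law}
Let $\sigma(m)$ be the sum of the distinct monomials obtained from $m$ by
permuting $x,y,z$. The FTL of Chow--Witt groups, computed in
\cite[Theorem 3.3.2]{DF21} and recalled in \cite[\S3.2]{CDFH}, is
\begin{equation}\label{eq:CW}
\begin{aligned}
\Phi_1&=2(1-\epsilon)\sigma(x),\\
\Phi_2&=2(1-2\epsilon)\sigma(x^2)+2(1-\epsilon)\sigma(xy),\\
\Phi_3&=2(1-\epsilon)\big(\sigma(x^3)-\sigma(x^2y)\big)+8(2-3\epsilon)xyz,\\
\Phi_4&=\sigma(x^4)+2(1-\epsilon)\big(\sigma(x^2yz)-\sigma(x^3y)\big)
        +2(1-2\epsilon)\sigma(x^2y^2).
\end{aligned}
\end{equation}

\section{Comparison}\label{sec:comparison}

In our notation, $C(F)=[x]*[y]*[z]$.

\begin{prop}\label{prop:C}
For every 2-valued formal group $F$, the series $C(F)$ satisfies {\rm(a)},
{\rm(b)}, {\rm(c)}, and $C(F)_4(x,x,0)=F_2(x,x)^2$. Every morphism $F\to F'$
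is a morphism $C(F)\to C(F')$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:op}, the operation of $C(F)$ is the triple product
$D_1*D_2*D_3$. It is symmetric, and both sides of (c) equal
$[x]*[y]*[z]*[v]*[w]$. From $D*[0]=2D$ we get (a), and also
$C(F)(x,x,0)=2([x]*[x])$. The latter is the polynomial $F_t(x,x)^2$, whose
coefficient of $t^4$ is $F_2(x,x)^2$. Finally, a map that preserves products
preserves triple products.
\end{proof}

This proves Theorem \ref{thm:main}(1). In view of Proposition \ref{prop:N},
the next statement completes part (3).

\begin{prop}
For $G(x,y)=x+y$, the law $C(N(G))$ is \eqref{eq:CW} with $\epsilon=-1$.
\end{prop}

\begin{proof}
We may work over $\ZZ$. Put $x=X^2$, $y=Y^2$, $z=Z^2$, and let $s_1,s_2,s_3$ be
the elementary symmetric polynomials in $x,y,z$. By \eqref{eq:triple},
$C(N(G))$ is the sum of the four divisors $[(X\pm Y\pm Z)^2]$. For
$\xi=(X+Y+Z)^2$ we have $\xi-s_1=2(XY+YZ+ZX)$, hence
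$(\xi-s_1)^2-4s_2=8XYZ(X+Y+Z)$, and so
\[
\big((\xi-s_1)^2-4s_2\big)^2-64s_3\xi=0.
\]
This monic quartic is unchanged by the sign changes of $Y$ and $Z$. Its roots
in the domain $\ZZ[X,Y,Z]$ are therefore the four distinct elements
$(X\pm Y\pm Z)^2$. With $q=s_1^2-4s_2=\sigma(x^2)-2\sigma(xy)$, we obtain
\[
C(N(G))=(1+2s_1t+qt^2)^2+64s_3t^3.
\]
The coefficients of $t,\dots,t^4$ are
\begin{align*}
4s_1&=4\sigma(x),\\
4s_1^2+2q&=6\sigma(x^2)+4\sigma(xy),\\
4s_1q+64s_3&=4\sigma(x^3)-4\sigma(x^2y)+40xyz,\\
q^2&=\sigma(x^4)-4\sigma(x^3y)+6\sigma(x^2y^2)+4\sigma(x^2yz),
\end{align*}
as required.
\end{proof}

\begin{rem}
Both $N$ and $C$ commute with change of coefficients, so they are also functors
on the categories of pairs (ring, law) of \cite{CDFH}. In that setting one can
keep \emph{all} laws with $\gamma=-2$, at the price of changing the ring. Send
$(R,F)$ to $(R/I,C(F))$, where $I$ is the ideal of elements killed by a power
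of $2$. Since $I$ is functorial and $2$ is not a zero divisor in $R/I$,
Propositions \ref{prop:type} and \ref{prop:C} show that this is a functor to
FTL.
\end{rem}

\section{Example: characteristic classes}\label{sec:classes}

We first give the interpretation of $C$ proposed in \cite[\S4]{CDFH}. Suppose
that bundles have total classes $p_t=1+p_1t+\cdots$, where the $p_i$ are
nilpotent elements of a commutative $R$-algebra, and that the Whitney formula
holds. Suppose also that, for symplectic bundles $V,V'$ of rank $2$,
\[
p_t(V)=1+p_1(V)t,\qquad p_t(V\otimes V')=F_t(p_1(V),p_1(V')).
\]
Let $U_1,U_2,U_3$ be such bundles, with first classes $x,y,z$. Assume that,
after a pull-back injective on classes, $U_1\otimes U_2$ is a sum of two such
bundles, with first classes $v,w$. Then $F_t(x,y)=(1+vt)(1+wt)$, and
\[
p_t(U_1\otimes U_2\otimes U_3)=F_t(v,z)F_t(w,z)=C(F)_t(x,y,z).
\]
So the formula for $C$ is the one that characteristic classes impose.

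In the oriented case no assumption is needed. Let $\E$ be an oriented
commutative motivic ring spectrum over a field, with FGL $G$. We use the
following standard facts on smooth varieties (see \cite{Deg18}). Chern classes
are nilpotent and satisfy the Whitney formula, and
$c_1(L\otimes M)=c_1(L)\oplus c_1(M)$. Pull-back to a projective bundle is
injective, and pull-back to a torsor under a vector bundle is bijective. For
the induced symplectic orientation, the total Borel class $b_t$ equals
$1-c_2t$ in rank $2$, and it is multiplicative on orthogonal sums
\cite[Theorem 10.5]{PW10}.

\begin{prop}
For symplectic bundles $U_1,U_2,U_3$ of rank $2$ on a smooth variety,
\[
b_t(U_1\otimes U_2\otimes U_3)=C(N(G))_t\big(b_1(U_1),b_1(U_2),b_1(U_3)\big).
\]
\end{prop}

\begin{proof}
Pull back to the projective bundle of each $U_i$, and then to the torsor of
complements of its tautological line. This is injective on cohomology, so we
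may assume that $U_i$ is a hyperbolic plane $H(L_i)=L_i\oplus L_i^\vee$. For
any line bundle $M$,
\[
b_t(H(M))=1-c_1(M)c_1(M^\vee)t=1+u(c_1(M))t.
\]
The triple product is the orthogonal sum of the four planes
$H(L_1\otimes L_2^{\pm1}\otimes L_3^{\pm1})$. The claim is therefore
\eqref{eq:triple}, evaluated at $c_1(L_1),c_1(L_2),c_1(L_3)$.
\end{proof}

This finishes the proof of Theorem \ref{thm:main}.

\end{document}
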